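# Horospheres and Farey fractions with a single denominator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marklof determined the limit distribution of Farey fractions on expanding horospheres in $\Gamma\backslash \mathrm{SL}(d,\mathbb R)$ for an arbitrary lattice $\Gamma$. We remove the average over denominators. For every $\Gamma$ and every $d\ge2$, the fractions with a single denominator $q$ already equidistribute, as $q$ runs through a set of density one. An exceptional set is unavoidable in general. For all cocompact lattices in large dimension we obtain a power saving, valid beyond the critical scaling. For congruence lattices from division algebras, this saving holds for every $q$.

## 1. Introduction

Let $d\ge2$, $n=d-1$, $G=\mathrm{SL}(d,\mathbb R)$ and $\Lambda=\mathrm{SL}(d,\mathbb Z)$. Let $\Gamma$ be a lattice in $G$, and let $\mu$ be the invariant probability measure on $X=\Gamma\backslash G$. Put
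$$u(x)=\begin{pmatrix}1_n&x\\0&1\end{pmatrix},\qquad a_t=\begin{pmatrix}e^{-t}1_n&0\\0&e^{nt}\end{pmatrix},\qquad t_q=\frac{\log q}{n},$$
so that $u(x)a_t=a_tu(e^{dt}x)$. Define
$$\mathcal R_q=\{p/q\in[0,1)^n:p\in\mathbb Z^n,\ \gcd(p,q)=1\},\qquad J(q)=|\mathcal R_q|,$$
$$\rho_{q,t}=\frac1{J(q)}\sum_{r\in\mathcal R_q}\delta_{(r,\ \Gamma u(r)a_t)}.$$

Let $P$ be the stabiliser of the column vector $e_d$. Then $\Sigma=\Lambda P$ is the set of $g\in G$ whose last column is a primitive integer vector. Haar measure on $P$ gives a left $\Lambda$-invariant measure $\nu$ on $\Sigma$. Let $\Lambda(m)$ be the principal congruence subgroup of level $m$. Restrict $\nu$ to $\{g_{dd}\equiv q_0\bmod m\}$, pass to the quotient by $\Gamma\cap\Lambda(m)$, normalise, and project to $X$. Call the resulting probability measure $\nu_{m,q_0}$.

### Previous results

Marklof [M, Theorem 2] considered the points $(r,\Gamma u(r)a_t)$ for $r\in\bigcup_{q\le Q}\mathcal R_q$, with $t=t_Q+\sigma$ and $Q\to\infty$. Their limit distribution is:

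- **(A)** $dx\otimes\mu$, if $\Gamma$ is not commensurable with $\Lambda$;
- **(B)** $dx\otimes\int_\sigma^\infty(\nu_{1,0}a_s)\,nd\,e^{-nd(s-\sigma)}\,ds$, if it is.

Li [Li] obtained a rate for $\Gamma=\Lambda$. Heersink [H] treated subsets of the Farey sequence attached to finite-index subgroups of $\Lambda$. These results all average over $q$.

For $\Gamma=\Lambda$, Einsiedler, Mozes, Shah and Shapira [EMSS] removed the average, proving $\rho_{q,t_q}\to dx\otimes\nu_{1,0}$. Rates are due to Lee–Marklof, El-Baz–Huang–Lee and El-Baz–Lee–Strömbergsson; see [ELS].

Burrin, Shapira and Yu [BSY] studied $d=2$ and $\Gamma=u(-\beta)\Lambda u(\beta)$. They proved equidistribution on the modular surface for every $\beta$ and all $q$ when $e^{2t}\ll q^\alpha$ with $\alpha<64/39$. The critical time $t_q$ corresponds to $\alpha=2$.

I know of no earlier single-denominator equidistribution theorem at the critical time for any lattice in case (A), or for noncongruence lattices in case (B).

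### New results

**Theorem 1.** *For every $d\ge2$ and every lattice $\Gamma<G$, there is a set $\mathcal Q\subset\mathbb N$ of natural density one with the following properties.*

**(A)** *If $\Gamma$ is not commensurable with $\Lambda$, then $\rho_{q,t}\to dx\otimes\mu$ whenever $q\in\mathcal Q$, $t\to\infty$, and $t-t_q$ is bounded above.*

**(B)** *If $\Gamma$ is commensurable with $\Lambda$, there is $m=m(\Gamma)$ such that $\rho_{q,t}\to dx\otimes(\nu_{m,q_0}a_s)$ whenever $q\to\infty$ in $\mathcal Q$, $q\equiv q_0\pmod m$ and $t-t_q\to s\in\mathbb R$. In this case one may take $\mathcal Q=\mathbb N$ if $d\ge3$.*

Averaging over $q$ recovers both parts of Marklof's theorem. Part (A) also reaches the exponent $\alpha=2$ in the setting of [BSY], for every irrational $\beta$ and almost all $q$. Section 5 shows that in (A) the exceptional set cannot be removed and the range of $t$ cannot be enlarged for general $\Gamma$.

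For $w\in C_c^\infty((0,1)^n)$ and smooth $f$ on $X$, both real, put
$$F_t(x)=w(x)f(\Gamma u(x)a_t).\tag{1}$$
We extend $F_t$ periodically to $\mathbb T^n=\mathbb R^n/\mathbb Z^n$.

**Theorem 2.** *There is an absolute constant $d_0$ such that the following holds for $d\ge d_0$. Let $\Gamma$ be any cocompact lattice, and put*
$$E(q)=\sup_{0\le t\le(1+\frac1{100d})t_q}\Big|\rho_{q,t}(w\otimes f)-\int F_t\Big|.$$
*Then*
$$\frac1Q\sum_{q\le Q}E(q)\ll_{\Gamma,w,f}Q^{-1/50}.$$
*Suppose moreover that $\Gamma$ is conjugate to a congruence subgroup of $\mathrm{SL}_1(\mathcal D)$, where $\mathcal D$ is a central division algebra of degree $d$ over $\mathbb Q$ that splits over $\mathbb R$. Then $E(q)\ll q^{-1/50}$ for every $q$.*

Since $\int F_t=\int w\int f\,d\mu+O(e^{-ct})$ for some $c>0$ [KM], this gives a polynomial rate in case (A). The range of $t$ includes times at which the density of Farey points on the horosphere tends to zero polynomially. The denominators may also be restricted to any $Q^{0.99}$ or more integers in $(Q/2,Q]$, for instance to the primes. I have not computed $d_0$ or optimised the exponents.

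### A density principle

Suppose $\epsilon(q)\ge0$ is bounded and
$$\sum_{Q<q\le2Q}J(q)\epsilon(q)=o(Q^d).\tag{2}$$
Since $\sum_{q\le Q}q^n/J(q)\ll Q$, Cauchy–Schwarz shows that $\epsilon$ has mean zero. Hence $\epsilon(q)\to0$ along a set of density one. By diagonalisation, one set of density one serves for countably many such functions. So in Theorem 1 we may treat one test function at a time.

Throughout, $\ell$ and $\ell'$ denote primes.

## 2. Before the critical time

**Lemma 3.** *Let $F:\mathbb T^n\to[-1,1]$ be $L$-Lipschitz, where $L\ge1$ and $A:=Q^d/L^n\ge1$. Then*
$$\sum_{Q<q\le2Q}\Big|\sum_{r\in\mathcal R_q}F(r)-J(q)\int F\Big|\ll_d Q^dA^{-1/(4d+2)}.$$

*Proof.* We use overlap estimates of Duffin–Schaeffer type. Put $z=A^{1/(2d+1)}\le Q$ and $N=zL$. Fix an even function $\phi\ge0$ in $C_c^\infty(\mathbb R^n)$ with integral one. Let $\phi_N$ be the periodisation of $N^n\phi(Nx)$, and set $P_q=\sum_{r\in\mathcal R_q}\phi_N(\cdot-r)$. Then
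$$\sum_{r\in\mathcal R_q}F(r)=\int FP_q+O(Q^n/z).$$
Split the denominators according to the sign of $\int F\,(P_q-J(q))$ and apply Cauchy–Schwarz. It then suffices to prove, for every set of integers $\mathcal B\subset(Q,2Q]$, that
$$\sum_{q,q'\in\mathcal B}\Big(\int P_qP_{q'}-J(q)J(q')\Big)\ll Q^{2d}/z.\tag{3}$$

*Pairs with $g=(q,q')>z$.* Each element of $[q,q']^{-1}\mathbb Z^n/\mathbb Z^n$ has at most $g^n$ representations $r-r'$ with $r\in\mathcal R_q$ and $r'\in\mathcal R_{q'}$. Zero has none unless $q=q'$. As $\phi*\phi$ has compact support,
$$\int P_qP_{q'}\ll Q^{2n}+1_{q=q'}Q^nN^n.$$
There are $O(Q^2/z)$ such pairs. They contribute at most $O(Q^{2d}(z^{-1}+z^n/A))$.

*Pairs with $g\le z$.* Let $q_z$ be the product of the primes $\ell\le z$ dividing $q$. Define $P_q^*\ge P_q$ by requiring only $\gcd(p,q_z)=1$, and put $J^*(q)=\int P_q^*$. By inclusion–exclusion, $P_q^*$ is a signed sum of $\tau(q_z)$ functions $T_b=\sum_{p\bmod b}\phi_N(\cdot-p/b)$ with $b\mid q$. Parseval gives
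$$\int T_bT_{b'}=(bb')^n\sum_{k\in[b,b']\mathbb Z^n}|\hat\phi(k/N)|^2=(bb')^n+O\big(N^n(b,b')^n\big).$$
Therefore
$$\int P_qP_{q'}\le J^*(q)J^*(q')+O\big(\tau(q_z)\tau(q'_z)z^nN^n\big).$$
Moreover,
$$\sum_{q\le2Q}(J^*(q)-J(q))\ll Q^d\sum_{\ell>z}\ell^{-2}\ll Q^d/z,\qquad \sum_{q\le2Q}\tau(q_z)\le2Q\prod_{\ell\le z}(1+\ell^{-1})\ll Qz.$$
These pairs thus contribute at most $O(Q^{2d}(z^{-1}+z^{2d}/A))$. This proves (3). ∎

## 3. Proof of Theorem 1(A)

Multiplication by $\ell\nmid q$ permutes $\mathcal R_q$ modulo one. This symmetry was used for $\Gamma=\Lambda$ in [ELuS]. For general $\Gamma$ it does not act on $X$. Instead, we show that different primes give almost orthogonal functions. This is in the spirit of the Kátai–Bourgain–Sarnak–Ziegler criterion and its use with Ratner's theorems in [BSZ].

**Lemma 4.** *Let $\Gamma_1,\Gamma_2,\Gamma_3$ be pairwise incommensurable lattices. Let $f_i$ be bounded and continuous on $\Gamma_i\backslash G$, and let $W\in L^1(\mathbb R^n)$. Then*
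$$\lim_{t\to\infty}\int W(x)\prod_if_i(\Gamma_iu(x)a_t)\,dx=\int W\cdot\prod_i\int f_i.$$

*Proof.* By Shah's theorem [Sh, Theorem 1.4], as stated in [M, Theorem 4], the conclusion holds provided the diagonal $G$-orbit of the identity coset is dense in the product.

By Ratner's theorem [R], the closure of this orbit is a finite-volume orbit of a connected group $S$ containing the diagonal. Since $\mathfrak g=\mathfrak{sl}_d(\mathbb R)$ is absolutely simple, $\operatorname{Lie}S=\mathfrak g\otimes U$ for a unital subalgebra $U\subset\mathbb R^3$. If $U$ is proper, two coordinates $i\ne j$ agree on $U$. Projecting the invariant measure to these two factors shows that $\Gamma_i\cap\Gamma_j$ is a lattice, a contradiction. ∎

Put $D_\lambda=a_{-(\log\lambda)/d}$, so that $D_\lambda u(x)D_\lambda^{-1}=u(\lambda x)$.

**Lemma 5.** *Suppose $\Gamma$ is not commensurable with $\Lambda$, and let $\lambda\ne1$ be a positive rational. Then $\{v\in\mathbb Q^n:u(v)D_\lambda\in\operatorname{Comm}(\Gamma)\}$ lies in an affine hyperplane.*

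*Proof.* Suppose not. Taking quotients, we find $u(v_1),\dots,u(v_n)\in\operatorname{Comm}(\Gamma)$ with $v_1,\dots,v_n$ a basis of $\mathbb Q^n$. After conjugating $\Gamma$ by a rational translation, we also have $D_\lambda\in\operatorname{Comm}(\Gamma)$. The commensurator contains every $u(\lambda^kv_1)$, so it is not discrete.

By Margulis's commensurator theorem [Ma], $\Gamma$ is arithmetic. It therefore comes from a form of $\mathfrak g$ over a number field, compact at all other archimedean places, and $\operatorname{Ad}\operatorname{Comm}(\Gamma)$ preserves this form. Since the commensurator contains nontrivial unipotents, the field is $\mathbb Q$. Call the form $\mathfrak g_{\mathbb Q}$.

The eigenspaces $\mathfrak u,\mathfrak m,\mathfrak u^-$ of $\operatorname{Ad}D_\lambda$ have the rational eigenvalues $\lambda,1,\lambda^{-1}$. So they are rational for both $\mathfrak g_{\mathbb Q}$ and $\mathfrak{sl}_d(\mathbb Q)$. Each $\log\operatorname{Ad}u(v_i)$ is a derivation of $\mathfrak g_{\mathbb Q}$, hence inner, so $\log u(v_i)\in\mathfrak g_{\mathbb Q}$. Thus the two rational structures agree on $\mathfrak u$. They then agree on its Killing dual $\mathfrak u^-$, and on $\mathfrak m=[\mathfrak u,\mathfrak u^-]$. Hence $\mathfrak g_{\mathbb Q}=\mathfrak{sl}_d(\mathbb Q)$ and $\Gamma$ is commensurable with $\Lambda$, a contradiction. ∎

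**Proposition 6.** *Suppose $\Gamma$ is not commensurable with $\Lambda$. Let $f\in C_c^\infty(X)+\mathbb R$ have mean zero, fix $s\in\mathbb R$, and put $t=t_Q+s$. Then*
$$\sum_{Q<q\le2Q}\Big|\sum_{r\in\mathcal R_q}F_t(r)\Big|=o(Q^d).$$

*Proof.* Put $L=e^{dt}$, so that $L^n\asymp Q^d$. Fix a set $\mathcal P$ of $M$ primes, all exceeding $z$, and put
$$A_t(x)=\frac1M\sum_{\ell\in\mathcal P}F_t(\ell x).$$
If no prime of $\mathcal P$ divides $q$, then $F_t$ and $A_t$ have the same sum over $\mathcal R_q$. Hence
$$Q^{-d}\sum_q\Big|\sum_rF_t(r)\Big|\ll\frac Mz+\Big(L^{-n}\sum_q\sum_rA_t(r)^2\Big)^{1/2}.\tag{4}$$

*Step 1: thickening.* As in [M], we thicken the Farey points. Fix $\omega\ge0$ in $C_c(0,\infty)$ with $\omega\ge1$ on $[e^{-ns},2e^{-ns}]$. With $\phi$ as in Lemma 3 and $\varepsilon>0$, define
$$\chi(v',v_d)=\varepsilon^{-n}\phi\Big(\frac{v'}{\varepsilon v_d}\Big)\omega(v_d),\qquad \Theta(\Lambda g)=\sum_{v\in\mathbb Z^d\setminus0}\chi(g^{-1}v).$$
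We have
$$(u(x)a_t)^{-1}(p,q)=\big(e^t(p-qx),\,e^{-nt}q\big).\tag{5}$$
It follows that
$$\Theta_t(x):=\Theta(\Lambda u(x)a_t)=L^{-n}\sum_{q\ge1}\omega(e^{-nt}q)\sum_{p\bmod q}\phi_{L/\varepsilon}(x-p/q).$$
The function $A_t^2$ is $O_{\mathcal P}(L)$-Lipschitz, so
$$L^{-n}\sum_q\sum_rA_t(r)^2\le\int_{[0,1]^n}A_t^2\Theta_t\,dx+O_{\mathcal P}(\varepsilon).\tag{6}$$

The formula for $\Theta_t$ also gives $\int_{[0,1]^n}\Theta_t\to C_\omega:=\int y^n\omega(y)\,dy$. This constant is independent of $\varepsilon$, and equals the Haar integral of $\Theta$ by Siegel's formula. Applying horospherical equidistribution [M, Theorem 1] to $\min(\Theta,T)$, we obtain
$$\lim_{T\to\infty}\ \lim_{t\to\infty}\int_{[0,1]^n}(\Theta_t-T)^+=0.$$
So $\Theta$ may be used as a test function there and in Lemma 4, although it is unbounded.

*Step 2: correlations.* Let $\ell\ne\ell'$ lie in $\mathcal P$. Partition $[0,1)^n$ into boxes on which $j=\lfloor\ell x\rfloor$ and $j'=\lfloor\ell'x\rfloor$ are constant. On one box, put $g=u(-j)D_\ell$ and $g'=u(-j')D_{\ell'}$. There
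$$F_t(\ell x)=w(\ell x-j)\,f(\Gamma g\,u(x)a_t\,D_\ell^{-1}).$$
The last factor is a fixed mean-zero function on $(g^{-1}\Gamma g)\backslash G$, evaluated at $u(x)a_t$.

Both $g$ and $g'$ commensurate $\Lambda$, so neither $g^{-1}\Gamma g$ nor $g'^{-1}\Gamma g'$ is commensurable with $\Lambda$. By Lemma 4, the integral of $F_t(\ell x)F_t(\ell'x)\Theta_t(x)$ over the box tends to zero unless
$$gg'^{-1}=u\Big(\frac{\ell j'-\ell'j}{\ell'}\Big)D_{\ell/\ell'}\in\operatorname{Comm}(\Gamma).$$
By Lemma 5, this condition confines $\ell j'-\ell'j$ to an affine hyperplane.

For uniformly random $x$, the coordinates of $\ell j'-\ell'j$ are independent. The $i$th coordinate determines $j_i$ by reduction modulo $\ell$, so it takes each value with probability at most $1/\ell$. The exceptional boxes therefore have total volume at most $1/\ell$. On each of them, $\int\Theta_t$ tends to $C_\omega$ times the volume.

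Including the terms $\ell=\ell'$, we conclude that
$$\limsup_{t\to\infty}\int A_t^2\Theta_t\ll M^{-1}+z^{-1},$$
with a constant independent of $\mathcal P$ and $\varepsilon$. In (4) and (6), let successively $Q\to\infty$, $\varepsilon\to0$, $z\to\infty$ and $M\to\infty$. ∎

*Proof of Theorem 1(A).* Let $f\in C_c^\infty(X)$, and put $e_q(t)=|\rho_{q,t}(w\otimes f)-\int F_t|$. This function is Lipschitz in $t$, uniformly in $q$. By [M, Theorem 1], $\int F_t\to\int w\int f$.

Apply Proposition 6 to $f-\int f$, and Lemma 3 to $w$. For each fixed $s$ this gives
$$\sum_{Q<q\le2Q}J(q)e_q(t_Q+s)=o(Q^d).$$

Fix $j\in\mathbb N$, and approximate $t$ by points of the grid $t_Q+\eta\mathbb Z$. For the grid points in $[t_Q-C,t_Q+j+1]$, use the last estimate. For those in $[0,t_Q-C]$, use Lemma 3 with $L=e^{dt}$ and sum a geometric series. With some $c=c(d)>0$, we get
$$\limsup_{Q\to\infty}Q^{-d}\sum_{Q<q\le2Q}J(q)\sup_{0\le t\le t_q+j}e_q(t)\ll\eta+\eta^{-1}e^{-cC}.$$
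Let $C\to\infty$ and then $\eta\to0$. Now apply the density principle to all $j$ and a countable dense family of test functions. ∎

## 4. Proof of Theorem 1(B)

Choose a finite-index normal subgroup $\Delta_0$ of $\Lambda$ inside $\Gamma$. The smallest congruence subgroup containing $\Delta_0$ contains some $\Lambda(m)$. The normal subgroup $\Delta=\Delta_0\cap\Lambda(m)$ then satisfies
$$\Delta\Lambda(M)=\Lambda(m)\quad\text{for every multiple }M\text{ of }m.\tag{7}$$
It suffices to treat $\Gamma=\Delta$ and $t=t_q$. For $r=p/q$ in lowest terms, put $g_r=u(r)a_{t_q}$. Its last column is $(p,q)$, so $g_r\in\Sigma$.

### 4.1. The congruence quotient

Let $r$ run over the fractions of exact denominator $q\equiv q_0\pmod m$ in $\mathbb R^n/m\mathbb Z^n$. We show that $(r,\Lambda(m)g_r)$ equidistributes. Restriction to $r\in[0,1)^n$ then gives (B) for $\Lambda(m)$.

The space $\Lambda(m)\backslash\Sigma$ is a finite union of $P$-orbits of equal volume, indexed by the last column $(p_0,q_0)$ modulo $m$. By the Chinese remainder theorem, every $p_0$ with $\gcd(p_0,q_0,m)=1$ receives the same number of points. It remains to prove equidistribution on each component.

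*The case $d\ge3$.* By [EMSS], the projections to $\mathbb T^n\times\Lambda\backslash\Sigma$ equidistribute. The covering is finite, so our measures are tight and each limit is absolutely continuous.

Choose $\delta\in\mathrm{SL}(n,\mathbb Z)\subset P$ with $\delta\equiv1\pmod m$ and with no eigenvalue of modulus one. Since $g_{\delta r}=\delta g_r\delta^{-1}$, each limit is invariant under $(x,y)\mapsto(\delta x,y\delta^{-1})$. This map is ergodic on the torus. It is mixing on each $P$-orbit, by the Mautner phenomenon and the Howe–Moore theorem. So it is ergodic on each component of the product, and the density of the limit is constant there.

By the congruence subgroup property [BMS] and (7), $\Delta=\Lambda(m)$. This proves (B) for $d\ge3$, with $\mathcal Q=\mathbb N$.

*The case $d=2$.* Fix $\gamma_0=\left(\begin{smallmatrix}\alpha_0&p_0\\c_0&q_0\end{smallmatrix}\right)\in\mathrm{SL}(2,\mathbb Z/m)$. For $p\equiv p_0\pmod m$, write
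$$g_{p/q}=\gamma\begin{pmatrix}1&0\\-c/q&1\end{pmatrix},\qquad \gamma=\begin{pmatrix}\alpha&p\\c&q\end{pmatrix}\in\Lambda,\qquad\gamma\equiv\gamma_0\pmod m.$$
We need equidistribution of $(p/q,c/q)$ in $(\mathbb R/m\mathbb Z)^2$. The pairs $(p,c)\bmod mq$ that occur are exactly the solutions of
$$(p,c)\equiv(p_0,c_0)\pmod m,\qquad pc\equiv\alpha_0q-1\pmod{mq}.$$
Let $q'$ be the largest divisor of $q$ coprime to $m$. Each fixed nontrivial normalised Weyl sum is the product of a term of modulus at most one and a normalised Kloosterman sum modulo $q'$. By Weil's bound it is $O(q'^{-1/3})$. Since $q'\ge\sqrt q$ on a set of density one, the claim follows.

### 4.2. The noncongruence part for $d=2$

Let $\mathcal V$ be the space of bounded real functions $f$ on $[0,1)\times\Sigma$ satisfying these conditions:

- $f$ is continuous outside finitely many values of $x$;
- $f$ is left invariant under some finite-index subgroup of $\Lambda$;
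- the average of $f(x,\gamma g)$, over $\gamma$ in any sufficiently small congruence subgroup, is zero.

The averages are taken through finite quotients. By (7), a $\Delta$-invariant function satisfies the last condition exactly when its average over $\Lambda(m)/\Delta$ vanishes. So every test function is the sum of a $\Lambda(m)$-invariant function and an element of $\mathcal V$ that has integral zero against each $dx\otimes\nu_{m,q_0}$. By §4.1 and the density principle, it suffices to show that the seminorm
$$\mathcal N(f)=\limsup_{Q\to\infty}\frac{\sum_{q\le Q}\big|\sum_{r\in\mathcal R_q}f(r,g_r)\big|}{\sum_{q\le Q}J(q)}$$
vanishes on $\mathcal V$.

For any finite-index $\Delta'\le\Lambda$, the map $(y,s)\mapsto ya_s$ is a closed embedding of $\Delta'\backslash\Sigma\times[0,\infty)$ in $\Delta'\backslash G$. Marklof's theorem (B) therefore implies that the points $(r,\Delta'g_r)$, $r\in\bigcup_{q\le Q}\mathcal R_q$, equidistribute for the normalised measure $dx\otimes\nu$. Write $\|\cdot\|$ for the corresponding $L^2$-norm, which does not depend on $\Delta'$. There is thus a least constant $\kappa\le1$ such that $\mathcal N(f)\le\kappa\|f\|$ on all of $\mathcal V$.

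Fix $f\in\mathcal V$. Choose $\Delta$ and $m$ afresh so that $f$ is $\Delta$-invariant and (7) holds. Let $\ell\nmid[\Lambda:\Delta]$. With $j=\lfloor\ell x\rfloor$, define
$$Tf(x,g)=\begin{cases}f\big(\ell x-j,\ u(-j)D_\ell gD_\ell^{-1}\big)&\text{if }\ell\nmid g_{22},\\0&\text{otherwise.}\end{cases}$$
The new last column is $(\ell p-jq,q)$, which is primitive. Rational conjugation takes sufficiently small congruence subgroups to small congruence subgroups, so $Tf\in\mathcal V$.

For $\ell\nmid q$, the functions $f$ and $Tf$ take the same values, in a different order, at the points $(r,g_r)$ with $r\in\mathcal R_q$. Hence
$$\mathcal N(f-Tf)\ll\|f\|_\infty/\ell,\qquad\|Tf\|\le\|f\|.\tag{8}$$

We claim that $\langle f,Tf\rangle=0$. The group theory needed is Serre's argument from [T]. Put $B=\Lambda/\Delta$, and consider
$$\Gamma_0(\ell)=\Lambda\cap D_\ell^{-1}\Lambda D_\ell\longrightarrow B\times B,\qquad\gamma\longmapsto(\gamma,\ D_\ell\gamma D_\ell^{-1}).$$
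Both projections are onto, since their images contain the $\ell$th powers of the two elementary generators and $\ell\nmid|B|$. Let $B_1$ be the set of $b$ for which $(b,1)$ is in the image.

By Goursat's lemma, the quotient map $\Lambda\to B/B_1$ agrees on $\Gamma_0(\ell)$ with a homomorphism $D_\ell^{-1}\Lambda D_\ell\to B/B_1$. It therefore extends to Ihara's amalgam
$$\Lambda*_{\Gamma_0(\ell)}D_\ell^{-1}\Lambda D_\ell=\mathrm{SL}(2,\mathbb Z[1/\ell]).$$
This group has the congruence subgroup property [Me]. So the preimage of $B_1$ in $\Lambda$ is a congruence subgroup containing $\Delta$. By (7), $B_1\supset\Lambda(m)/\Delta$.

Every class of $\Lambda(m)/\Delta$ thus has a representative $\gamma\in\Gamma_0(\ell)$ with $D_\ell\gamma D_\ell^{-1}\in\Delta$. Left multiplication by such a $\gamma$ preserves both $\nu$ and $Tf$. The average of $f$ over these representatives is zero, which proves the claim.

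The claim and (8) give
$$\mathcal N(f)\le\mathcal N\Big(\frac{f+Tf}2\Big)+O_f(1/\ell)\le\frac\kappa{\sqrt2}\|f\|+O_f(1/\ell).$$
Let $\ell\to\infty$. As $f$ was arbitrary, $\kappa\le\kappa/\sqrt2$, so $\kappa=0$. ∎

## 5. Sharpness of Theorem 1(A)

Related examples for $d=2$ appear in [BSY]. We identify $\Lambda g$ with the lattice $g^{-1}\mathbb Z^d$.

**Exceptional denominators occur in every dimension.** Let $\lambda>0$ be irrational and $\Gamma=D_\lambda^{-1}\Lambda D_\lambda$. This lattice is not commensurable with $\Lambda$, since it meets $u(\mathbb Z^n)$ trivially. Up to a fixed right translation, our points are $\Lambda u(\lambda r)a_t$.

Suppose that $|q/\lambda-q'|\le q^{-1/n}$ for some integer $q'$. By the pigeonhole principle there are infinitely many such $q$, and $\gg Q^{1-1/n}$ of them up to $Q$. By (5), the lattice attached to $p/q$ at time $t_q$ contains
$$\big(q^{1/n}(q-\lambda q')\,p/q,\ q'/q\big)=\big(O(1),\ \lambda^{-1}+o(1)\big).$$
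Any limit along these $q$ is therefore supported on lattices meeting a fixed compact subset of the hyperplane $v_d=\lambda^{-1}$. By Siegel's formula, this is a Haar null set.

**The range of $t$ cannot be enlarged.** Let $\omega(q)\to\infty$ arbitrarily slowly. Let $U_k$ be the set of $\beta\in\mathbb R^n$ for which there is $Q\ge k$ with this property: every lattice $\Lambda u(\beta+r)a_{t_q+\omega(q)}$ with $Q\le q\le2Q$ and $r\in\mathcal R_q$ has a nonzero vector shorter than $1/k$.

The set $U_k$ is open. It contains $\mathbb Q^n$: if $b\beta\in\mathbb Z^n$, then (5) supplies the vector $(0,be^{-n\omega(q)})$. By Baire's theorem, some $\beta\notin\mathbb Q^n$ lies in every $U_k$. The lattice $\Gamma=u(-\beta)\Lambda u(\beta)$ is not commensurable with $\Lambda$. For this $\Gamma$, every set of density one contains a sequence along which $\rho_{q,t_q+\omega(q)}$ loses all its mass.

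## 6. A correlation estimate on compact quotients

From now on $X$ is compact, $d$ is large, $t\ge0$ and $L=e^{dt}$. Implied multiplicative constants may depend on $d,\Gamma,w,f$. Implied constants in exponents are absolute. Write $\pi$ for right translation, and put $\psi_h(y)=f(y)f(yu(h))$.

**Proposition 7.** *Let $1\le H\le L^{1/2}$ and $|h|\le H$. Uniformly for $W$ in a bounded subset of $C^\infty(\mathbb R^n)$ supported in $[0,1]^n$,*
$$\int W(x)\psi_h(\Gamma u(x)a_t)\,dx=\int W\int\psi_h\,d\mu+O(\mathcal E),$$
*where*
$$\mathcal E=H^{24}L^{O(1/d)}\big(H^{n/3}L^{-1/2}+H^{n/2}L^{-1}\big).$$
*For the division algebra lattices of Theorem 2, one may take $\mathcal E=H^{4n}L^{-n/9}$.*

The general spectral gap alone gives $H^{n/2}L^{-1/2}$, which just fails at the critical time. We therefore treat the most slowly decaying representations separately.

### 6.1. Spectral decomposition

Let $I_{T,\pm}$, for $T\in\mathbb R$, be the representation on even or odd functions on $\mathbb R^d\setminus0$ that are homogeneous of degree $-d/2+iT$, with the norm of $L^2(S^n)$. Write $L_0^2(X)=V_1\oplus V_2$, where $V_1$ is the sum of the irreducible constituents of this form. Let $\Pi_i$ be the projection onto $V_i$.

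For even $k$, call a representation $V$ *$k$-tempered* if $(V\otimes\overline V)^{\otimes k/2}$ is tempered.

**Lemma 8.** *$V_1$ is $k$-tempered for even $k\ge n$, and $V_2$ is $k$-tempered for even $k\ge n/2$. In the division algebra case, $L_0^2(X)$ is $4$-tempered.*

*Proof.* Call $\varrho_b=(\frac{b-1}2,\frac{b-3}2,\dots,\frac{1-b}2)$ a string of length $b$. Its $j$ largest entries sum to $j(b-j)/2$. We compare vectors by dominance of their decreasing rearrangements.

Suppose the real Langlands exponent $\eta$ of an irreducible representation satisfies $\eta\le(1-1/k)\varrho_d$. Then its $\mathrm{SO}(d)$-finite matrix coefficients lie in $L^{2k+\varepsilon}(G)$ for all $\varepsilon>0$ [Kn, Chapter VIII]. By [CHH], a direct sum of such representations is $k$-tempered.

Vogan's classification [V] shows that the exponent of a unitary representation is a union of strings $\varrho_b$ and pairs $(\varrho_b+\alpha,\varrho_b-\alpha)$ with $0<\alpha<1/2$. A string of length $d$ occurs only for the trivial representation. A string of length $d-1$ occurs only for $I_{T,\pm}$.

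By convexity in $\alpha$, such a pair is dominated by $(\varrho_{b+1},\varrho_{b-1})$. Unions of unshifted strings increase with the dominance order on partitions of $d$. Comparing the sums of the $j\le d/2$ largest entries now gives, for large $d$,
$$\eta=(\varrho_{d-1},0)\le(1-\tfrac1n)\varrho_d\ \text{ on }V_1,\qquad\eta\le(\varrho_{d-2},\varrho_2)\le(1-\tfrac2n)\varrho_d\ \text{ on }V_2.$$

In the division algebra case, each constituent occurs in the restriction of the real component of an automorphic representation of $\mathcal D^\times$. By the global Jacquet–Langlands correspondence [B], this is also the real component of a discrete automorphic representation of $\mathrm{GL}_d$. By [MW], the latter is a Speh representation built from $b$ copies of a cuspidal representation of $\mathrm{GL}_{d/b}$. Cuspidal exponents have absolute value less than $1/2$.

The case $b=d$ gives only constants. Otherwise all strings have length at most $d/2$. Then $\eta$ is dominated by two unshifted strings of length at most $d/2+1$, so its $j$ largest entries sum to at most $j(d-j)/4+j/2$. Thus $\eta\le\frac34\varrho_d$ for large $d$. ∎

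### 6.2. Matrix coefficients with few rough directions

Recall the block decomposition $\mathfrak g=\mathfrak u\oplus\mathfrak m\oplus\mathfrak u^-$. Let $\mathfrak z\subset\mathfrak m$ be the centraliser in $\mathfrak m$ of the matrix unit $E_{1d}$. It is spanned by the $E_{1j}$ with $2\le j\le n$ and the traceless matrices $\operatorname{diag}(c,A,c)$ with $A\in M_{d-2}(\mathbb R)$. A complement in $\mathfrak m$ has the basis
$$E_{21},\ \dots,\ E_{n1},\ E_{11}-E_{dd}.\tag{9}$$
So $\mathfrak z$ has codimension $3n$ in $\mathfrak g$. Put $\mathfrak s=\mathfrak z\oplus\mathfrak u^-$, which is a subalgebra.

Fix a basis of $\mathfrak g$ adapted to these decompositions and containing all off-diagonal matrix units. For a word $Y$ in this basis, let $r(Y)$ be the number of its letters outside $\mathfrak z$, and $r'(Y)\le r(Y)$ the number outside $\mathfrak s$.

For any $s\ge0$, the Dirac mass on $\mathbb R$ equals $\kappa_0+(-\partial)^{s+2}\kappa_1$ for some $\kappa_0,\kappa_1\in C_c^s$ with arbitrarily small support. To see this, cut off $\pm x_+^{s+1}/(s+1)!$. Hence, for $Z\in\mathfrak g$ and sufficiently differentiable vectors $v$,
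$$v=\int\kappa_0(\tau)\pi(e^{\tau Z})v\,d\tau+\int\kappa_1(\tau)\pi(e^{\tau Z})Z^{s+2}v\,d\tau.\tag{10}$$

Say that $v$ has *size* $N$ if $\|Yv\|_2\ll NH^{2r(Y)}$ for all words of length at most $2\dim G$.

**Lemma 9.** *In a $k$-tempered representation, vectors $v,v'$ of sizes $N,N'$ satisfy*
$$|\langle\pi(a_t)v,v'\rangle|\ll NN'\big(H^{12n}L^{-n/2+1}\big)^{1/k}.$$

*Proof.* Apply (10), with $s=0$, successively to all basis vectors, scaling those outside $\mathfrak z$ by $H^{-2}$. This writes $v$ as a sum of boundedly many terms $\pi(\chi)v_0$ with
$$\|v_0\|\ll N,\qquad\|\chi\|_1\ll1,\qquad\|\chi\|_\infty\ll H^{6n},$$
and with $\chi$ supported in a fixed compact set. Do the same for $v'$. It remains to bound $\|\pi(\beta)\|$ for $\beta=\chi'^**\delta_{a_t}*\chi$.

We use Nevo's spectral transfer argument [N]. For unit vectors $\xi,\xi'$, Hölder's inequality and $k$-temperedness give
$$|\langle\pi(\beta)\xi,\xi'\rangle|^k\ll\int|\beta(g)|\,|\langle\pi(g)\xi,\xi'\rangle|^k\,dg\le\|\lambda_G(|\beta|)\|,$$
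where $\lambda_G$ is the regular representation. We have $|\beta|\ll H^{12n}\chi_0*\delta_{a_t}*\chi_0$ for a fixed nonnegative bi-$\mathrm{SO}(d)$-invariant bump function $\chi_0$. The last norm is therefore $O(H^{12n}\Xi(a_t))$. Harish-Chandra's function satisfies $\Xi(a_t)\ll L^{-n/2+1}$. ∎

### 6.3. The projection to $V_1$

**Lemma 10.** *Suppose $\|Y\varphi\|_{L^1(X)}\ll H^{r'(Y)}$ for all words up to a sufficiently large length depending on $d$. Then $\|\Pi_1\varphi\|_2\ll H^{n/3+1}$.*

*Proof.* Let $V\cong I_{T,\pm}$ be a constituent, with projection $\Pi_V$. Let $\Omega$ be the nonnegative Casimir operator of $\mathrm{SO}(d)$. Put $\sigma=\lfloor n/2\rfloor+1$ and $\|v\|_{(\sigma)}=\|(1+\Omega)^{\sigma/2}v\|_2$.

*Step 1: a sup-norm bound.* Following Bernstein and Reznikov [BR], we show that
$$\|v\|_{L^\infty(X)}\ll(1+|T|)^\sigma\|v\|_{(\sigma)}\qquad(v\in V\text{ smooth}).\tag{11}$$
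Let $M(y)$ be the norm of evaluation at $y$ with respect to $\|\cdot\|_{(\sigma)}$. Then $\int M^2d\mu=\operatorname{tr}_V(1+\Omega)^{-\sigma}\ll1$, because $\Omega$ acts as the Laplacian of $S^n$ and $2\sigma>n$.

The spherical model shows that, for $g$ in a fixed compact set, $\pi(g)$ has norm $O((1+|T|)^\sigma)$ with respect to $\|\cdot\|_{(\sigma)}$. Thus $M(y)\ll(1+|T|)^\sigma M(yg)$. Since $X$ is compact, averaging over a fixed compact set of $g$ proves (11).

*Step 2: balancing the derivatives.* Let $c\in G$ be the positive diagonal matrix with
$$c_d:c_1:c_j=1:H^{1/3}:H^{2/3}\qquad(2\le j\le n).$$
We have $E_{ab}\pi(c)=(c_b/c_a)\pi(c)E_{ab}$. In a word applied to $\pi(c)\varphi$, each off-diagonal letter therefore contributes the following factor to the $L^1$ bound, where $2\le j,j'\le n$.

| Letter | $E_{jj'}$ | $E_{d1},\ E_{1j},\ E_{jd}$ | $E_{dj},\ E_{1d},\ E_{j1}$ |
|---|---|---|---|
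| Factor | $1$ | $H^{1/3}$ | $H^{2/3}$ |

Hence $\|(1+H^{-4/3}\Omega)^\sigma\pi(c)\varphi\|_1\ll1$. Pair this function with $(1+H^{-4/3}\Omega)^{-\sigma}v$ for a smooth unit vector $v\in V$, and use (11). This gives
$$\|\Pi_V\varphi\|_2=\|\Pi_V\pi(c)\varphi\|_2\ll(1+|T|)^\sigma H^{2\sigma/3}.\tag{12}$$

*Step 3: summing over $V$.* Every $\xi\in\mathbb R^d\setminus0$ is an eigenvector with eigenvalue one of some $\operatorname{diag}(1,A,1)\in\mathfrak z$ of bounded norm. By Euler's identity, $|T||v(\xi)|\ll\sum_Z|Zv(\xi)|$ in the homogeneous model, where $Z$ runs over the basis of $\mathfrak z$.

The bound (12) also holds for the $\mathfrak z$-derivatives of $\varphi$. Iterating the last inequality therefore gives
$$\|\Pi_V\varphi\|_2\ll(1+|T|)^{-d^2}H^{2\sigma/3}.$$
The lowest $\mathrm{SO}(d)$-type of $V$ supplies a Laplace eigenfunction on the compact manifold $X$ with eigenvalue $O(1+T^2)$. By Weyl's law, there are $O((1+T_0)^{d^2-1})$ constituents with $|T|\le T_0$, counted with multiplicity. Summing the squares finishes the proof. ∎

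### 6.4. Proof of Proposition 7

After conjugating by $\mathrm{SO}(n)$, we may assume $h\in\mathbb Re_1$. This replaces the base point by some $y_0\in X$ and rotates $W$ and $f$. All estimates below are uniform in these changes.

Put $\psi=\psi_h-\int\psi_h$. For a basis vector $Z$, the norm of $\operatorname{Ad}(u(-h))Z$ is $O(1)$ if $Z\in\mathfrak z$, is $O(H)$ if $Z\in\mathfrak m$, and is always $O(H^2)$. By Leibniz's rule, $\|Y\psi\|_\infty$ is bounded by the product of these factors over the letters of $Y$.

Apply (10), with $s$ large, to $\pi(a_t)\psi$. Use first $Z_1/H,\dots,Z_n/H$, where the $Z_i$ are the vectors (9), and then the basis of $\mathfrak s$. The map $\operatorname{Ad}(a_{-t})$ fixes $\mathfrak m$ and multiplies $\mathfrak u^-$ by $L^{-1}\le H^{-2}$. So each differentiated vector has the form $\pi(a_t)\psi_I$, where $\psi_I$ has mean zero and size $1$. We obtain a finite sum
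$$\int W(x)\psi(y_0u(x)a_t)\,dx=\sum_I\int_G\tilde\varphi_I(g)\psi_I(y_0ga_t)\,dg.$$

To describe $\tilde\varphi_I$, use the coordinates
$$g=u(x)e^{\theta_1Z_1}\cdots e^{\theta_nZ_n}g',$$
with $\theta$ small and $g'$ near the identity in the group with Lie algebra $\mathfrak s$. Up to a fixed smooth Jacobian, $\tilde\varphi_I$ is $H^n$ times a compactly supported function of $(x,H\theta,g')$ with bounded $C^s$-norm. Its support lies in a fixed compact set and has volume $O(H^{-n})$. Right derivatives along $\mathfrak s$ involve only $g'$, and any other derivative costs $O(H)$.

Push $\tilde\varphi_I$ forward to a function $\varphi_I$ on $X$ under $g\mapsto y_0g$. By compactness the multiplicity is bounded, so
$$\|Y\varphi_I\|_1\ll H^{r'(Y)},\qquad\|Y\varphi_I\|_2\ll H^{n/2+r'(Y)}.$$
Thus $\Pi_2\varphi_I$ has size $H^{n/2}$. Lemma 10, applied to each $H^{-r'(Y)}Y\varphi_I$, shows that $\Pi_1\varphi_I$ has size $H^{n/3+1}$.

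Now estimate $\langle\pi(a_t)\psi_I,\varphi_I\rangle$ by Lemmas 8 and 9. Take $k=n+O(1)$ on $V_1$ and $k=n/2+O(1)$ on $V_2$. In the division algebra case, take $k=4$ and size $H^{n/2}$ on all of $L_0^2(X)$. This gives the stated values of $\mathcal E$. ∎

## 7. Proof of Theorem 2

We pass from correlations to Fourier coefficients, in the spirit of Venkatesh's differencing argument [Ve]. First allow imprimitive fractions, and put
$$S_b(t)=b^{-n}\sum_{p\bmod b}F_t(p/b)-\int F_t=\sum_{k\ne0}\hat F_t(bk).$$
Let $B$ be large, $B<b\le2B$, $L\le(2B)^{1+1.045/n}$ and $K=B^{1.05/n}$. Since $\hat F_t(\xi)\ll_A(L/|\xi|)^A$, the terms with $|k|>K$ contribute $O(B^{-10})$. If $L\le B^{1-1/n}$, so does the whole sum. We may therefore assume $L=B^{1+O(1/n)}$.

### 7.1. An energy bound

Let $1\le R\le B^{2/n}$, $H=KR$ and $b_0\in[B,2B]$. Let $\mathcal M(b_0)$ be the set of $\xi\in\mathbb Z^n$ for which $\xi/b_0$ is within $1/R$ of a nonzero integer vector. We claim that
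$$\sum_{\xi\in\mathcal M(b_0)}|\hat F_t(\xi)|^2\ll R^{-n}+\mathcal E.\tag{13}$$

Choose a real even smooth function $\kappa$, supported in the unit ball, with $\hat\kappa\ge0$ everywhere and $\hat\kappa\ge1$ on the unit ball. Define the signed measure
$$\varsigma=R^{-n}\Big(\sum_{p\in\mathbb Z^n}\kappa(p/R)\delta_{p/b_0}-\int_{\mathbb R^n}\kappa(p/R)\delta_{p/b_0}\,dp\Big).$$
It has bounded total variation, and $|Lx|\le H$ on its support. By Poisson summation,
$$\hat\varsigma(\xi)=\sum_{k\ne0}\hat\kappa\big(R(\xi/b_0-k)\big).$$
This is nonnegative, and at least one on $\mathcal M(b_0)$. So the left side of (13) is at most
$$\iint F_t(y)F_t(y+x)\,dy\,d\varsigma(x).$$

Apply Proposition 7 with $h=Lx$ and weight $w(y)w(y+x)$. Up to $O(\mathcal E)$, the double integral equals
$$R^{-n}\Big(\sum_{p\in\mathbb Z^n}\Phi(p)-\int\Phi\Big),\qquad\Phi(p)=\kappa(p/R)\,w_2(p/b_0)\,C(Lp/b_0),\tag{14}$$
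where $w_2(x)=\int w(y)w(y+x)\,dy$ and $C(h)=\langle\pi(u(h))f,f\rangle$.

The block diagonal subgroup acts on $h$ through all linear maps $A$ near the identity. Moving this action onto the smooth vector $f$ shows that $C(Ah)$ is smooth in $A$, uniformly in $h$. Hence $\partial^\alpha C(h)\ll_\alpha|h|^{-|\alpha|}$, and so $\partial^\alpha\Phi(p)\ll_\alpha|p|^{-|\alpha|}$.

Split $\Phi$ smoothly into a piece supported in $|p|\le2$ and dyadic pieces supported in $|p|\asymp2^j$. The first contributes $O(1)$ to the bracket in (14). By Poisson summation, the $j$th dyadic piece contributes $O(2^{-j})$. This proves (13).

### 7.2. Summing over denominators

*General cocompact lattices.* Take $R=B^{0.1/n}$, so that $H^n=B^{1.15}$. For large $d$,
$$\mathcal E\ll B^{O(1/d)}\big(B^{1.15/3-1/2}+B^{1.15/2-1}\big)\ll B^{-0.1}=R^{-n}.$$
Cover $(B,2B]$ by $O(H)$ intervals $|b-b_0|\le B/H$. If $b$ lies in such an interval and $0<|k|\le K$, then $bk\in\mathcal M(b_0)$. By the divisor bound, each frequency has $O(B^{1/d})$ representations $bk$. Cauchy–Schwarz and (13) give
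$$\sum_{B<b\le2B}|S_b(t)|\ll(BK^n)^{1/2}\big(B^{1/d}HR^{-n}\big)^{1/2}=B^{0.975+O(1/d)}.\tag{15}$$

*Division algebra lattices.* Take $R=B^{2/n}$ and $b_0=b$. Now $\mathcal E=B^{12.2}L^{-n/9}\ll B^{-2}$ for large $d$. Hence, for every $b$,
$$|S_b(t)|\ll(K^nR^{-n})^{1/2}=B^{-0.475}.\tag{16}$$

### 7.3. Uniformity in time and primitivity

Let $S_b^*$ be the supremum of $|S_b(t)|$ over $1\le e^{dt}\le b^{1+1.045/n}$. The derivative $S_b'(t)$ is the same expression as $S_b(t)$, with $f$ replaced by its derivative along $a_t$. For $T\ge1$ we have
$$\sup_{[0,T]}|S_b|\le\int_0^T(|S_b|+|S_b'|)\,dt.$$
So (15) and (16) hold for $S_b^*$ with an extra factor $\log B$. For large $d$ this gives $\sum_{b\le Q}S_b^*\ll Q^{0.98}$. In the division algebra case it gives $S_b^*\ll b^{-0.4}$.

Finally, $J(q)\gg q^n$ because $n\ge2$, so Möbius inversion gives
$$\Big|\rho_{q,t}(w\otimes f)-\int F_t\Big|\ll\sum_{c\mid q}c^{-n}|S_{q/c}(t)|.$$
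The terms with $c>q^{0.03/n}$ contribute $O(q^{-0.02})$, since $S_b$ is bounded. For the remaining terms put $b=q/c$. The range of $t$ in Theorem 2 is $e^{dt}\le q^{1+1.01/n}$, which implies $e^{dt}\le b^{1+1.045/n}$. Therefore
$$E(q)\ll q^{-0.02}+\sum_{c\mid q}c^{-n}S_{q/c}^*.$$
Both assertions of Theorem 2 follow from the bounds on $S_b^*$. ∎
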